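\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Vacuum and singularity formation]{Vacuum causes finite time singularity for the fractional porous medium flow in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the fractional porous medium flow of order $\alpha\in(0,2)$ on the torus $\T^n$. Finite time blowup is known for certain one-dimensional data with vacuum. We prove that in every dimension, every smooth non-negative density with mass $m>0$ and at least one zero blows up by the time $C(n,\alpha)/m$. For $\alpha\le1$ the $C^1$ norm always blows up. For $\alpha>1$ the answer depends on the data, already in 1D. A vacuum interval destroys $C^\gamma$ regularity in finite time for every $\gamma>\alpha/2$. In contrast, the solution starting from $1-\cos(2\pi x)$ has a bounded gradient for all time when $\alpha$ is close to $2$.
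\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the continuity equation on $\T^n=\R^n/\mathbb Z^n$ with a repulsive nonlocal velocity,
\begin{equation}\label{eq:main}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad u=-\nabla\Lambda^{\alpha-2}\rho,\qquad 0<\alpha<2.
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$. The initial density satisfies
\begin{equation}\label{eq:init}
\rho_0\in C^\infty(\T^n),\qquad \rho_0\ge0,\qquad m:=\int_{\T^n}\rho_0\,dx>0.
\end{equation}
For $n=1$ the velocity is $u=H\Lambda^{\alpha-1}\rho$, with $H$ the Hilbert transform. We view functions on $\T^n$ as periodic functions on $\R^n$, so that
\[
\Lambda^\alpha f(x)=\mathrm{p.v.}\int_{\R^n}\psi(x-y)(f(x)-f(y))\,dy,\qquad \psi(z)=\frac{c_{n,\alpha}}{|z|^{n+\alpha}}.
\]
Since $\nabla\cdot u=\Lambda^\alpha\rho$, the equation takes the form
\begin{equation}\label{eq:transport}
\pa_t\rho+u\cdot\nabla\rho=-\rho\Lambda^\alpha\rho.
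\end{equation}
The dissipation degenerates at the zeros of $\rho$. We ask whether a zero always produces a singularity, and in which norm.

\subsection*{Fractional porous medium flow}
Equation \eqref{eq:main} was studied in 1D by Biler, Karch and Monneau \cite{BKM} as a model of dislocations, and in $\R^n$ by Caffarelli and V\'azquez \cite{CV}. H\"older continuity of weak solutions was obtained in \cite{CSV,CV2} by De Giorgi's method.

The local theory for smooth data with vacuum is due to Choi and Jeong \cite[Theorem 1.1]{CJ}. Under \eqref{eq:init}, there is a unique smooth non-negative solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\rho(\cdot,t)\|_{H^s}$ is unbounded on $[0,T^*)$ for each $s>n/2+3$.

\subsection*{Euler-Alignment system}
The Euler-Alignment system with the singular weight $\psi$ reads
\begin{equation}\label{eq:EA}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad
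\pa_tu+u\cdot\nabla u=\mathrm{p.v.}\int_{\R^n}\psi(x-y)(u(y)-u(x))\rho(y)\,dy.
\end{equation}
In 1D it contains \eqref{eq:main} as a special case, and smooth periodic data with $\rho_0>0$ give global smooth solutions \cite{DKRT,ST}.

\subsection*{Singularities from vacuum}
For $n=1$ and $\alpha=1$, finite time blowup was proved in \cite{CCCF} for
\begin{equation}\label{eq:cos}
\rho_0(x)=1-\cos(2\pi x),
\end{equation}
and in \cite{CC} for more general data with a zero. These proofs use identities for the Hilbert transform.

Tan \cite{Tan} treated all $\alpha\in(0,2)$, for data on $\T$ which are even, vanish at the origin, and increase on $[0,1/2]$. He showed that a classical solution with such data cannot be bounded in $C^1$ for all time, and conjectured that the singularity appears in finite time. Arnaiz and Castro \cite{AC} then obtained finite time blowup for even data vanishing at the origin. For $\alpha<1$ they proved blowup in $C^1$ on the circle, under monotonicity and a largeness condition. For $\alpha>1$ they proved blowup on the line in H\"older norms of order above $\alpha$, which does not decide what happens to the $C^1$ norm. The examples for $n\ge2$ in \cite{Tan} depend on one variable only.

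\subsection*{The main results}
Our main theorem holds in all dimensions and needs no assumption on the shape or size of the data. Let $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ be the H\"older--Zygmund space.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\alpha<2$. There is a constant $C_*=C_*(n,\alpha)$, given in \eqref{eq:Cstar}, with the following property. If $\rho_0$ satisfies \eqref{eq:init} and vanishes at some point, then
\[
T^*\le\frac{C_*}{m},\qquad\text{and}\qquad\int_0^{T^*}\|\rho(\cdot,t)\|_{\mathcal C^\alpha}\,dt=\infty.
\]
In particular $\int_0^{T^*}\|\nabla\cdot u\|_{L^\infty}dt=\infty$. If $\alpha\le1$, then $\int_0^{T^*}\|\nabla\rho\|_{L^\infty}dt=\infty$.
\end{theorem}

The factor $1/m$ is dictated by the symmetry $\rho\mapsto\lambda\rho(x,\lambda t)$. The bound on $T^*$ uses only the divergence of $u$. It therefore also applies to the unidirectional flows of \cite{LS}.

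\begin{corollary}\label{cor:EA}
Let $\rho_0$ be as in Theorem \ref{thm:main}. Suppose $u_0=(v_0,0,\dots,0)$ is smooth and periodic, with $\pa_{x_1}v_0=\Lambda^\alpha\rho_0$. Then \eqref{eq:EA} has no smooth solution on $\T^n\times[0,C_*/m]$ with these data.
\end{corollary}

For $\alpha>1$, the norm in Theorem \ref{thm:main} is stronger than the $C^1$ norm. We study the difference in 1D. Given $\alpha-1<\gamma\le1$, a \emph{$C^\gamma$ solution} is a continuous non-negative distributional solution of \eqref{eq:main} with $\sup_t\|\rho(\cdot,t)\|_{C^{0,\gamma}}<\infty$. Such solutions are unique (Lemma \ref{lem:unique}), so they agree with the smooth solution before $T^*$.

\begin{theorem}\label{thm:hole}
Let $n=1$, $1<\alpha<2$ and $\alpha/2<\gamma\le1$. If $\rho_0$ satisfies \eqref{eq:init} and vanishes on an interval of positive length, then there is no $C^\gamma$ solution on $[0,C_*/m]$.
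\end{theorem}

The exponent $\alpha/2$ is that of the self-similar profile $(1-x^2)_+^{\alpha/2}$ found in \cite{BKM}. By Theorems \ref{thm:main} and \ref{thm:hole}, for every $\alpha\in(0,2)$ there are smooth data for which the $C^1$ bound fails in finite time. It is natural to expect this of all data with a zero. That expectation is false.

\begin{theorem}\label{thm:lip}
There exists $\alpha_0\in(1,2)$ such that, for $n=1$ and $\alpha_0<\alpha<2$, the solution with initial data \eqref{eq:cos} extends past $T^*$ to a continuous distributional solution on $\T\times[0,\infty)$ with
\[
\sup_{t\ge0}\|\pa_x\rho(\cdot,t)\|_{L^\infty}<\infty.
\]
\end{theorem}

The data \eqref{eq:cos} belong to the class in \cite{Tan}. The argument there concerns a classical solution, which keeps its zero forever. In Theorem \ref{thm:lip}, higher derivatives blow up and the zero is filled, while the gradient remains bounded.

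\medskip
Section \ref{sec:est} contains the estimates valid in every dimension. Theorem \ref{thm:main} and its corollary follow in Section \ref{sec:blowup}. In Section \ref{sec:velo} we turn to 1D and prove a one-sided bound on $\pa_xu$. It is used for Theorem \ref{thm:hole} in Section \ref{sec:hole}, and for Theorem \ref{thm:lip} in Section \ref{sec:lip}. Section \ref{sec:discuss} lists what remains open.

\section{Apriori estimates}\label{sec:est}
A smooth solution cannot lose a zero. We show that it must nevertheless become strictly positive by a definite time. In the first two subsections, $(\rho,u)$ is any smooth periodic pair with mass $m>0$ such that
\begin{equation}\label{eq:div}
\rho\ge0,\qquad\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad\nabla\cdot u=\Lambda^\alpha\rho.
\end{equation}
All statements refer to times at which the pair exists. The mass is conserved. By \eqref{eq:transport}, $\max\rho$ does not increase and $\min\rho$ does not decrease.

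\subsection{Decay of the low density region}
For $k>0$, define
\[
F_k(t)=\int_{\T^n}(k-\rho(x,t))_+\,dx.
\]
Let $K(z)=\sum_{l\in\mathbb Z^n}\psi(z+l)$, and set
\[
K_0=\inf K>0,\qquad c_1=c_{n,\alpha}\,2^{-1-\alpha/n}\,(2/\sqrt n)^{n+\alpha}.
\]

\begin{lemma}\label{lem:level}
Each $F_k$ is Lipschitz and non-increasing. For almost every $t$,
\begin{align}
F_m'&\le-K_0\,mF_m,\label{eq:Fm}\\
F_k'&\le-c_1kV^{-\alpha/n}F_k\qquad\text{if }|\{\rho(\cdot,t)<k\}|\le V\le\tfrac12.\label{eq:Fk}
\end{align}
\end{lemma}
\begin{proof}
Let $w=(k-\rho)_+$ and $E=\{x\in\T^n:\rho(x,t)<k\}$. The function $w$ is Lipschitz, and almost everywhere
\[
\pa_tw+\nabla\cdot(wu)=\mathbf 1_E\big(\rho+(k-\rho)\big)\nabla\cdot u=k\,\mathbf 1_E\,\Lambda^\alpha\rho.
\]
We integrate over $\T^n$. In the truncated singular integral, the contribution of $E\times E$ vanishes by antisymmetry. The remaining integrand has a sign, so monotone convergence gives
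\begin{equation}\label{eq:flux}
F_k'=-k\int_E\int_{\T^n\setminus E}K(x-y)(\rho(y)-\rho(x))\,dy\,dx\le0.
\end{equation}
For $k=m$, use $K\ge K_0$ and
\[
\int_E\int_{\T^n\setminus E}(\rho(y)-\rho(x))\,dy\,dx=\int_E\int_{\T^n}(\rho(y)-\rho(x))\,dy\,dx=F_m.
\]
This proves \eqref{eq:Fm}.

Now suppose $|E|\le V\le1/2$. At least half of the cube of volume $2V$ centered at $x$ lies outside $E$. Hence
\[
\int_{\T^n\setminus E}K(x-y)\,dy\ge c_{n,\alpha}V\Big(\tfrac{\sqrt n}{2}(2V)^{1/n}\Big)^{-n-\alpha}=c_1V^{-\alpha/n}.
\]
Since $\rho(y)-\rho(x)\ge k-\rho(x)$ in \eqref{eq:flux}, we get \eqref{eq:Fk}.
\end{proof}

\subsection{A lower bound on density}
The rate in \eqref{eq:Fk} grows as the low density region shrinks. We exploit this by a De Giorgi iteration. Local iterations of this kind are the basis of \cite{CSV}. Ours needs no spatial cutoff, and so no estimate on the drift.

\begin{proposition}[Filling of vacuum]\label{prop:fill}
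Suppose $F_k(t_0)\le kV$, with $0<V\le1/8$. Then $\rho(\cdot,t)\ge k/2$ whenever
\[
t\ge t_0+\frac{2\log4}{c_1(2^{\alpha/n}-1)}\cdot\frac{(8V)^{\alpha/n}}{k}.
\]
\end{proposition}
\begin{proof}
For $j\ge0$, set
\[
k_j=\frac k2(1+2^{-j}),\qquad V_j=2^{2-j}V\le\frac12,\qquad t_{j+1}=t_j+\frac{2\log4}{c_1k}V_j^{\alpha/n}.
\]
We claim that $F_{k_j}(t)\le4^{-j}kV$ for $t\ge t_j$. This holds for $j=0$. If it holds for $j$, then for $t\ge t_j$
\[
|\{\rho<k_{j+1}\}|\le\frac{F_{k_j}}{k_j-k_{j+1}}\le V_j.
\]
By \eqref{eq:Fk} and $k_{j+1}\ge k/2$, the function $F_{k_{j+1}}$ drops by a factor of at least $4$ between $t_j$ and $t_{j+1}$. As $F_{k_{j+1}}\le F_{k_j}$, the claim follows.

The times $t_j$ increase to the time in the statement. From then on, $F_{k/2}\le F_{k_j}\to0$.
\end{proof}

By \eqref{eq:Fm} and $F_m(0)\le m$, we have $F_m(t_0)\le m/8$ at $t_0=\log8/(K_0m)$. Taking $k=m$ and $V=1/8$, we obtain the following.

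\begin{theorem}\label{thm:lower}
Every smooth solution of \eqref{eq:div} satisfies $\rho(\cdot,t)\ge m/2$ for $t\ge C_*/m$, where
\begin{equation}\label{eq:Cstar}
C_*=\frac{\log8}{K_0}+\frac{2\log4}{c_1(2^{\alpha/n}-1)}.
\end{equation}
\end{theorem}

\subsection{A continuation criterion}
The criterion in \cite{CJ} involves three derivatives of $\rho$. We lower this to the scaling-critical number $\alpha$, by combining the symmetrization idea of \cite{CJ} with a dyadic decomposition.

\begin{proposition}[Continuation]\label{prop:BKM}
Let $\rho$ be the smooth solution of \eqref{eq:main}--\eqref{eq:init}. If $T^*<\infty$, then $\int_0^{T^*}\|\rho\|_{\mathcal C^\alpha}dt=\infty$.
\end{proposition}
\begin{proof}
Fix $s>n/2+3$. We have
\[
\frac12\frac d{dt}\|\Lambda^s\rho\|_{L^2}^2=-\int\rho\,\nabla\Lambda^{2s}\rho\cdot\nabla\Lambda^{\alpha-2}\rho\,dx.
\]
Add the non-negative quantity $\int\rho|\nabla\Lambda^{s-1+\alpha/2}\rho|^2dx$ to the right hand side and expand in Fourier series. With $\sigma=s+1-\alpha/2$, this gives
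\begin{gather*}
\frac12\frac d{dt}\|\Lambda^s\rho\|_{L^2}^2\le\sum_{\xi+\eta+\zeta=0}a(\xi,\eta)\hat\rho(\xi)\hat\rho(\eta)\hat\rho(\zeta),\\
a(\xi,\eta)=\tfrac12\,\xi\cdot\eta\,(|\xi||\eta|)^{\alpha-2}\big(|\xi|^\sigma-|\eta|^\sigma\big)^2.
\end{gather*}
Terms with $\xi=0$ or $\eta=0$ are absent, and those with $\zeta=0$ vanish. We may thus sum over non-zero frequencies, and replace $a$ by the symmetric symbol
\[
b=\tfrac13\big[a(\xi,\eta)+a(\xi,\zeta)+a(\eta,\zeta)\big].
\]

Let $\rho_\lambda$ denote the Littlewood--Paley piece of $\rho$ at the dyadic frequency $\lambda$. By symmetry, it suffices to consider blocks $|\zeta|\sim\lambda$, $|\eta|\sim\nu'$, $|\xi|\sim\nu$ with $\lambda\le\nu'\le\nu$. Necessarily $\nu'\sim\nu$. We claim that on such a block, with $\eta=-\xi-\zeta$,
\begin{equation}\label{eq:symbol}
|\nabla_\xi^i\nabla_\zeta^jb|\le C_{ij}\,\nu^{2s-i}\lambda^{\alpha-j},\qquad i,j\ge0.
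\end{equation}
If $\lambda\sim\nu$, this follows from homogeneity. Let $\lambda\ll\nu$. By the mean value theorem, $a(\xi,\eta)=O(\nu^{2s+\alpha-2}\lambda^2)$. In $a(\xi,\zeta)+a(\eta,\zeta)$ we expand the squares. The two leading terms add up to
\[
\tfrac12|\zeta|^{\alpha-2}\zeta\cdot\big(\xi|\xi|^{2s}-(\xi+\zeta)|\xi+\zeta|^{2s}\big)=O(\nu^{2s}\lambda^\alpha).
\]
The other terms are $O((\nu\lambda)^{s+\alpha/2})$ and $O(\nu^{\alpha-1}\lambda^{2s+1})$. Each of these bounds is at most $C\nu^{2s}\lambda^\alpha$. In each of them, a derivative in $\xi$ contributes a factor $C/\nu$, and a derivative in $\zeta$ at most $C/\lambda$. This proves \eqref{eq:symbol}.

By \eqref{eq:symbol}, a smooth localization of $b$ to the block is the Fourier transform of a function with $L^1(\R^{2n})$ norm at most $C\nu^{2s}\lambda^\alpha$. So the block contributes at most $C\nu^{2s}\lambda^\alpha\|\rho_\lambda\|_{L^\infty}\|\rho_{\nu'}\|_{L^2}\|\rho_\nu\|_{L^2}$. With $Y=\|\Lambda^s\rho\|_{L^2}^2$, summation yields
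\[
Y'\le CY\sum_\lambda\lambda^\alpha\|\rho_\lambda\|_{L^\infty}\le CY\big(1+\|\rho\|_{\mathcal C^\alpha}\log(e+Y)\big).
\]
In the last step we used $\lambda^\alpha\|\rho_\lambda\|_{L^\infty}\le C\min\{\|\rho\|_{\mathcal C^\alpha},\lambda^{-1}Y^{1/2}\}$. If $\|\rho\|_{\mathcal C^\alpha}$ were integrable on $[0,T^*)$, the $H^s$ norm would stay bounded, contrary to the local theory.
\end{proof}

\section{Singularity formation in every dimension}\label{sec:blowup}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X(t)$ be the characteristic path from a zero of $\rho_0$. By \eqref{eq:transport}, $\rho(X(t),t)$ solves a linear homogeneous ODE, so it vanishes for all $t<T^*$. If $T^*>C_*/m$, this contradicts Theorem \ref{thm:lower}.

Hence $T^*\le C_*/m$, and Proposition \ref{prop:BKM} applies. The last two assertions follow from $\|\rho\|_{\mathcal C^\alpha}\le C(m+\|\Lambda^\alpha\rho\|_{L^\infty})$ and, for $\alpha\le1$, from $\|\rho\|_{\mathcal C^\alpha}\le C(m+\|\nabla\rho\|_{L^\infty})$.
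\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EA}]
Suppose a smooth solution exists. Each component of $u$ obeys the maximum principle, so $u=(v,0,\dots,0)$ at all times. As in \cite{DKRT,LS}, set $G=\pa_{x_1}v-\Lambda^\alpha\rho$. The velocity equation reads $\pa_tv+vG=-\Lambda^\alpha(\rho v)$. Differentiating in $x_1$ gives $\pa_tG+\pa_{x_1}(vG)=0$. Thus $G\equiv0$, and \eqref{eq:div} holds. The persistence of the zero again contradicts Theorem \ref{thm:lower}.
\end{proof}

\section{A one-sided estimate on velocity}\label{sec:velo}
From now on, $n=1$ and $1<\alpha<2$. We write
\[
L=-\Lambda^\alpha,\qquad c_\alpha=c_{1,\alpha}=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}2,\qquad g(z)=\frac{c_\alpha}{\alpha}\,\frac{\operatorname{sgn}z}{|z|^{\alpha}}.
\]
Then $g'=-\psi$ away from the origin, and $u=\mathrm{p.v.}\,g*\rho$.

\subsection{The mass function}
Let $\rho$ be a $C^\gamma$ solution. Since $u$ is obtained from $\rho$ by a singular integral of order $\alpha-1$, it is continuous and bounded, and
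\begin{equation}\label{eq:uholder}
|u(x,t)-u(y,t)|\le C|x-y|^{\gamma+1-\alpha}.
\end{equation}
Characteristic paths exist by Peano's theorem, though they may not be unique. The function
\[
M(x,t)=\int_0^x\rho(y,t)\,dy-\int_0^t(\rho u)(0,s)\,ds
\]
is $C^1$ in $(x,t)$. It satisfies $u=-LM$ and
\begin{equation}\label{eq:M}
\pa_tM=-u\,\pa_xM=\pa_xM\,LM.
\end{equation}
So $M$ is constant along every characteristic path. The next lemma is a simple case of the comparison principle in \cite{BKM}.

\begin{lemma}\label{lem:unique}
For two $C^\gamma$ solutions of equal mass, $\|M_1(\cdot,t)-M_2(\cdot,t)\|_{L^\infty}$ is non-increasing.
\end{lemma}
\begin{proof}
The difference is periodic. At a spatial maximum $\rho_1=\rho_2\ge0$, so $\pa_t(M_1-M_2)=\rho_1L(M_1-M_2)\le0$. Minima are treated in the same way.
\end{proof}

\subsection{The rate of compression}
Let $\mu=L\rho=-\pa_xu$, and let $\bar\mu(x,y)$ be the average of $\mu$ between $x$ and $y$. The following is a nonlocal analogue of the Aronson--B\'enilan estimate \cite{AB}.

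\begin{proposition}\label{prop:AB}
A smooth solution satisfies
\begin{equation}\label{eq:mu}
(\pa_t+u\pa_x)\mu=(1+\alpha)\Big[\mu^2+\mathrm{p.v.}\int_\R\psi(x-y)\rho(y)\big(\bar\mu(x,y)-\mu(x)\big)dy\Big].
\end{equation}
Consequently $\pa_xu\le C_0:=\max\Lambda^\alpha\rho_0$ at all times.
\end{proposition}
\begin{proof}
Take $x=0$, and let $f(y)=\rho(y)(u(0)-u(y))=y\rho(y)\bar\mu(0,y)$. The left hand side of \eqref{eq:mu} equals $Lf'(0)$. Integration by parts gives
\[
Lf'(0)=(1+\alpha)\,\mathrm{p.v.}\int\psi(y)\Big(\frac{f(y)}y-f'(0)\Big)dy.
\]
The expression in parentheses is $\rho(y)(\bar\mu(0,y)-\mu(0))+\mu(0)(\rho(y)-\rho(0))$, which proves \eqref{eq:mu}. The right hand side of \eqref{eq:mu} is non-negative at a minimum of $\mu$, so $\min\mu$ does not decrease.
\end{proof}

For $r>0$, define
\[
J_r(x,t)=\int_\R\frac{\rho(y,t)}{(r^2+(x-y)^2)^{(1+\alpha)/2}}\,dy.
\]
It decreases in $r$, and $J_r\ge cm$ for $r\le1$. Test $\mu+C_0\ge0$ against a smooth cutoff at scale $r$, and move $L$ onto the cutoff. This gives
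\begin{equation}\label{eq:L1}
\int_{x-r}^{x+r}|\mu|\,dy\le Cr\big(J_r(x,t)+C_0\big).
\end{equation}

\subsection{Two pointwise criteria}
The next lemma says that dissipation wins where $\rho$ is comparable to its nonlocal average. Its proof uses nonlinear lower bounds in the manner of Constantin and Vicol \cite{CoV}.

\begin{lemma}\label{lem:local}
Let $\rho$ be a smooth solution with $C_0\le Bm$. Suppose that at a point $(x,t)$, for some $0<h\le1$,
\begin{equation}\label{eq:adm}
J_h(x,t)\le B\rho(x,t)h^{-\alpha}.
\end{equation}
There is a constant $B'=B'(\alpha,B)$ such that the following hold at $(x,t)$.
\begin{enumerate}
\item[(i)] If $\mu=\max\mu(\cdot,t)\ge B'\rho h^{-\alpha}$, then $\pa_t\mu<0$.
\item[(ii)] If $\pa_x\rho=\|\pa_x\rho(\cdot,t)\|_{L^\infty}\ge B'\rho/h$, then $\pa_t\pa_x\rho<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $C_0\le CJ_h$. After translating and rescaling, we may assume $x=0$, $h=1$, $\rho(0)=1$, $J_1(0)\le B$ and $\mu\ge-C$. Then $\int_{-4}^4|\mu|\le C$ by \eqref{eq:L1}.

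The fundamental solution of $L$ is a multiple of $|y|^{\alpha-1}$. Its convolution with $\mu\mathbf 1_{(-4,4)}$ has bounded $C^{\alpha-1}$ seminorm. The difference between $\rho$ and this convolution is $\alpha$-harmonic in $(-4,4)$, and is bounded in $L^1((1+|y|)^{-1-\alpha}dy)$. By the standard interior estimate, it is bounded in $C^1[-1,1]$. Therefore, with $C_1=C_1(\alpha,B)$,
\[
|\rho(y)-1|\le C_1y^{\alpha-1},\qquad\bar\mu(0,y)\le C_1/y,\qquad0<y\le1.
\]

(i) Let $Z=\mu(0)$ be large. The integrand in \eqref{eq:mu} is non-positive. On $[2C_1/Z,4C_1/Z]$ we have $\rho\ge1/2$ and $\bar\mu\le Z/2$. Hence $\pa_t\mu\le(1+\alpha)(Z^2-cZ^{1+\alpha})<0$.

(ii) The derivative $\zeta=\pa_x\rho$ solves
\begin{equation}\label{eq:zeta}
(\pa_t+u\pa_x)\zeta=\rho L\zeta+2\mu\zeta.
\end{equation}
Let $Z=\zeta(0)$ be large, and put $D=-L\zeta(0)=\int\psi\,(Z-\zeta)\,dy$. For $r=(2C_1/Z)^{1/(2-\alpha)}$, we have $\int_0^r(Z-\zeta)\ge Zr-C_1r^{\alpha-1}=Zr/2$. Thus
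\[
D\ge cZr^{-\alpha}\ge cZ^{1+\alpha/(2-\alpha)}.
\]
On the other hand, splitting the integral at $y=1/(4Z)$,
\[
\mu(0)=\int_0^\infty g(y)(\zeta(y)-\zeta(-y))\,dy\le\frac D{4Z}+CZ^\alpha.
\]
So $\pa_t\zeta\le-D/2+CZ^{1+\alpha}$. This is negative for large $Z$, since $\alpha/(2-\alpha)>\alpha$.
\end{proof}

If $\rho_0>0$, then \eqref{eq:adm} holds everywhere with $h=1$ and a fixed $B$. By (i), $\mu$ stays bounded, and the solution is global by Proposition \ref{prop:BKM}. This recovers a special case of \cite{ST}.

\begin{corollary}\label{cor:weak}
A $C^\gamma$ solution with data \eqref{eq:init} satisfies $\pa_xu\le C_0$ in distributions at each time, and $\rho(\cdot,t)\ge m/2$ for $t\ge C_*/m$.
\end{corollary}
\begin{proof}
Both bounds hold for the global smooth solutions with data $(1-\eps)\rho_0+\eps m$. By Lemma \ref{lem:unique}, these converge to $\rho$ in distributions at each time.
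\end{proof}

\section{Singularity formation from a vacuum interval}\label{sec:hole}
We now prove Theorem \ref{thm:hole}. The interval has to close in finite time. We show that $C^\gamma$ regularity forces two incompatible rates of closing.

\subsection{Two integral inequalities}
Let $X<Y$ be characteristic paths, and let $\phi$ be smooth. Integration by parts and \eqref{eq:M} give
\begin{equation}\label{eq:moment}
\frac d{dt}\int_X^Y\rho\,\phi(x-X)\,dx=\int_X^Y\rho\,\phi'(x-X)\big(u(x)-u(X)\big)dx.
\end{equation}
The same holds for integrals over $\R$ if $\phi$ and $\phi'$ are integrable. For a density $f$, write $u_f=\mathrm{p.v.}\,g*f$. As $g$ is odd,
\begin{equation}\label{eq:sym}
\int f\phi'\,\big(u_f-u_f(0)\big)dy=\frac12\iint Q_\phi(y,z)f(y)f(z)\,dy\,dz,
\end{equation}
where
\[
Q_\phi(y,z)=(\phi'(y)-\phi'(z))g(y-z)+\phi'(y)g(z)+\phi'(z)g(y).
\]
We need lower bounds on this form for two weights. The first is a version without symmetry of an inequality in \cite{AC}.

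\begin{lemma}\label{lem:point}
For distinct non-zero $y$ and $z$, we have $Q_\psi(y,z)\ge\alpha\,\psi(y)\psi(z)$.
\end{lemma}
\begin{proof}
By symmetry, homogeneity and continuity, it suffices to consider the pairs $(\pm y,1)$ with $0<y<1$. Direct computation gives
\[
\frac{Q_\psi(\pm y,1)}{\psi(y)\psi(1)}=\frac{1+\alpha}{\alpha y}E_\pm,\qquad
E_+=\frac{1-y^{2+\alpha}}{(1-y)^\alpha}-1-y^2,\quad E_-=1+y^2-\frac{1+y^{2+\alpha}}{(1+y)^\alpha}.
\]
Using $y^{2+\alpha}\le y^3$ and Bernoulli's inequality,
\begin{align*}
E_+&\ge(1+y+y^2)(1+(\alpha-1)y)-1-y^2\ge\alpha y,\\
E_-&\ge1+y^2-(1-y+y^2)\Big(1-\frac{(\alpha-1)y}{1+y}\Big)\ge y+\frac{\alpha-1}3y.
\end{align*}
Both are at least $(2+\alpha)y/3$. Finally, $(1+\alpha)(2+\alpha)\ge3\alpha^2$ for $1<\alpha<2$.
\end{proof}

The second weight is $\phi(z)=z^{-k}$ on the half line, where
\[
k=1+2\eta,\qquad0<\eta<\gamma-\alpha/2.
\]
Note that $\eta<1/2$ and $k<1+\gamma$. For $0<y<z$, considering $y<z/2$ and $y\ge z/2$ separately, we find
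\begin{equation}\label{eq:Qbound}
|Q_\phi(y,z)|\le C\big(y^{-k}z^{-1-\alpha}+y^{-\alpha}z^{-k-1}+z^{-k-2}(z-y)^{1-\alpha}\big).
\end{equation}
So the right hand side of \eqref{eq:sym} converges absolutely if $f$ is supported in $[0,R]$ and $0\le f\le Cz^\gamma$. We denote it by $\mathcal Q(f)$. Following \cite{CCF,AC}, we estimate it with the Mellin transform.

\begin{lemma}\label{lem:mellin}
For such $f$, and with $c=c(\alpha,\eta)>0$,
\[
\mathcal Q(f)\ge cR^{k-1-\alpha}\Big(\int_0^Rf(z)z^{-k}dz\Big)^2.
\]
\end{lemma}
\begin{proof}
By scaling, take $R=1$. Let $\sigma=\alpha/2+\eta<\gamma$, and write $f(z)=z^\sigma F(\log z)$, so that $F\in L^2(\R)$. The function $(yz)^{\sigma+1}Q_\phi(y,z)$ is symmetric and homogeneous of degree zero. Hence
\[
\mathcal Q(f)=\iint\omega(v-v')F(v)F(v')\,dv\,dv'=\frac1{2\pi}\int\hat\omega\,|\hat F|^2d\xi,
\]
where $\omega$ is even, and is integrable by \eqref{eq:Qbound}. In particular $\hat\omega$ is continuous.

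To identify $\hat\omega$, take $F\in C_c^\infty$ in \eqref{eq:sym}. We use $u_f(0)-u_f(z)=\int_0^zLf$ and the classical formula
\[
L(z_+^s)=\frac{\Gamma(1+s)\Gamma(\alpha-s)}\pi\sin\Big(\pi s-\frac{\pi\alpha}2\Big)z^{s-\alpha},\qquad z>0,\quad-1<\operatorname{Re}s<\alpha.
\]
With $w=\eta+i\xi$ and $s=\alpha/2+w$, this gives $\hat\omega(\xi)=\frac k\pi\operatorname{Re}S$, where
\[
S=\frac s{s+1-\alpha}\cdot\Gamma\Big(\frac\alpha2+w\Big)\Gamma\Big(\frac\alpha2-w\Big)\cdot\sin\pi w.
\]

We claim that $\operatorname{Re}S>0$. Let $\xi\ge0$, and follow the arguments of the three factors continuously from $\xi=0$. The first lies in $(-\pi/2,0]$, since $\alpha>1$. The third lies in $[0,\pi/2)$. By the series for $\Gamma'/\Gamma$, the second equals $\vartheta(\alpha/2)$, where
\[
\vartheta(a)=\arg\big[\Gamma(a+w)\Gamma(a-w)\big]=\int_{a-\eta}^{a+\eta}\sum_{j\ge0}\frac{\xi}{(x+j)^2+\xi^2}\,dx.
\]
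Thus $0\le\vartheta(\alpha/2)\le\vartheta(1/2)$. Since $\Gamma(\frac12+w)\Gamma(\frac12-w)=\pi/\cos\pi w$, we obtain
\[
-\frac\pi2<\arg S\le\arg\tan\pi w<\frac\pi2.
\]
The last inequality holds because $\operatorname{Re}\tan\pi w>0$ for $0<\eta<1/2$. This proves the claim. Hence $\mathcal Q(f)\ge c\int_{-2}^2|\hat F|^2d\xi$.

Finally, let
\[
\chi(v)=\frac{\sin^2v}{v^2}+\frac{\sin^2(v+1)}{(v+1)^2}\ge\frac c{1+v^2}.
\]
Its Fourier transform is bounded and supported in $[-2,2]$. As $F\ge0$,
\[
\int_0^1fz^{-k}dz=\int_{-\infty}^0Fe^{(\alpha/2-\eta)v}dv\le C\int F\chi\,dv\le C\Big(\int_{-2}^2|\hat F|^2d\xi\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:hole}}
Suppose a $C^\gamma$ solution exists on $[0,C_*/m]$. Translate so that $\rho_0$ vanishes near the origin, and write
\[
\{x\in\R:M(x,t)=0\}=[a(t),b(t)].
\]
Characteristic paths preserve this set, both forward and backward in time. Hence $b$ is the maximal solution of $\dot X=u(X,t)$ from $b(0)$, and $a$ is the minimal solution from $a(0)$.

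The width $d=b-a$ is positive at $t=0$. By Corollary \ref{cor:weak}, it has a first zero $T\le C_*/m$. For $t<T$, the density vanishes on $[a(t),b(t)]$. From \eqref{eq:uholder} we have $|d'|\le Cd^{1-(\alpha-\gamma)}$, so
\begin{equation}\label{eq:fast}
d(t)\le C(T-t)^{1/(\alpha-\gamma)}.
\end{equation}

\subsection*{Step 1: the mass near the endpoints}
We claim that for $t_0<T$ and $0<r\le1$,
\begin{equation}\label{eq:edge}
\int_{b(t_0)}^{b(t_0)+r}\rho(x,t_0)\,dx\le\frac{Cr^{1+\alpha}}{T-t_0}.
\end{equation}
Let $Y(t)$ be a characteristic path with $Y(t_0)=b(t_0)+r$. It stays to the right of $b$, because $M>0$ along it. Since $\pa_xu\le C_0$, we have $Y-b\le R:=re^{C_0T}$ on $[t_0,T)$. Set
\[
f(z,t)=\rho(b+z,t)\mathbf 1_{\{0<z<Y-b\}}\le Cz_+^\gamma,\qquad I(t)=\int_0^\infty fz^{-k}dz<\infty.
\]

Apply \eqref{eq:moment} and \eqref{eq:sym} with $z^{-k}$ cut off smoothly at $z\sim\eps$. By \eqref{eq:uholder}, the cutoff changes the right hand side of \eqref{eq:moment} by $O(\eps^{2\gamma-\alpha-2\eta})$, which tends to zero. The bound \eqref{eq:Qbound} is uniform in $\eps$. The jump of $f$ produces only an integrable singularity of $u_f$, of order $\alpha-1$. So both identities hold for $z^{-k}$.

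The velocity generated by the mass outside $(b,Y)$ is non-increasing on $[b,Y)$, since $g'<0$. Its contribution to \eqref{eq:moment} is therefore non-negative. Lemma \ref{lem:mellin} gives
\[
I'\ge\mathcal Q(f)\ge cR^{k-1-\alpha}I^2\qquad\text{on }[t_0,T).
\]
Hence $I(t_0)\le CR^{1+\alpha-k}/(T-t_0)$, which implies \eqref{eq:edge}. The same bound holds to the left of $a$.

\subsection*{Step 2: compression inside the interval}
In $(a,b)$ the velocity is smooth in $x$. By Step 1,
\[
0<\mu(x,t)=\int\psi(x-y)\rho(y,t)\,dy\le\frac C{T-t}\log\frac2{\operatorname{dist}(x,\{a,b\})}.
\]
So $u$ is log-Lipschitz on $[a,b]$, locally uniformly for $t<T$. By Osgood's lemma, the path $X(t;x)$ from any $x\in(a(0),b(0))$ stays in the open interval $(a(t),b(t))$ for $t<T$.

The density vanishes near this path, so we may use \eqref{eq:moment} on $\R$ and \eqref{eq:sym} with $\phi=\psi$. Lemma \ref{lem:point} gives
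\[
\frac d{dt}\mu(X,t)\ge\frac\alpha2\mu(X,t)^2,\qquad\text{and hence}\qquad\mu(X,t)\le\frac2{\alpha(T-t)}.
\]
Therefore $\pa_xX=\exp(-\int_0^t\mu\,ds)\ge(1-t/T)^{2/\alpha}$, and
\[
d(t)\ge d(0)(1-t/T)^{2/\alpha}.
\]
Since $\gamma>\alpha/2$, we have $1/(\alpha-\gamma)>2/\alpha$. This contradicts \eqref{eq:fast} as $t\to T$. \qed

\section{A singular solution with bounded gradient}\label{sec:lip}
This section proves Theorem \ref{thm:lip}. For $\alpha=2$, equation \eqref{eq:main} is the porous medium equation, and \eqref{eq:cos} is Aronson's example of blowup of the second derivative \cite{Aro}. We rescale the solution dynamically, construct strict barriers for $\alpha=2$, and show that they remain barriers for $\alpha$ near $2$.

\subsection{Symmetry and monotonicity}
We consider smooth data which are even and non-decreasing on $[0,1/2]$. Both properties persist in time, as shown in \cite{Tan}. Moreover,
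\begin{equation}\label{eq:Mt}
\pa_tM=-\rho u\ge0\qquad\text{on }[0,1/2].
\end{equation}
Here is a short proof. For odd periodic $f$, the heat flow $e^{s\Delta}f$ vanishes at $0$ and $1/2$. So $e^{s\Delta}f\ge\min_{[0,1/2]}f$ on $[0,1/2]$. Up to positive constants,
\[
Lf=\int_0^\infty(e^{s\Delta}f-f)s^{-1-\alpha/2}ds,\qquad\Lambda^{\alpha-2}f=\int_0^\infty e^{s\Delta}f\,s^{-\alpha/2}ds.
\]
The first formula gives the minimum principle for \eqref{eq:zeta} on $[0,1/2]$, so $\zeta\ge0$ there. The second then gives $u=-\Lambda^{\alpha-2}\zeta\le0$. Note also that $u(0,t)=0$, so $M$ is odd.

\subsection{Dynamic rescaling}
Take the data \eqref{eq:cos}, and let $t<T^*$. Then $\rho(0,t)=0$, and $M>0$ for $x>0$. As long as $\pa_x^3M(0,t)>0>\pa_x^5M(0,t)$, there are unique $A(t),\ell(t)>0$ such that
\begin{equation}\label{eq:N}
M(x,t)=A\,N(x/\ell,\tau),\qquad N(y,\tau)=\frac{y^3}6-y^5+O(y^7).
\end{equation}
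The new time is defined by $d\tau/dt=A\ell^{-1-\alpha}$ and $\tau(0)=0$. Initially
\[
N_0(y)=\frac{\lambda y-\sin\lambda y}{\lambda^3},\qquad\lambda=\sqrt{120},\qquad\ell(0)=\frac\lambda{2\pi}>\frac12.
\]
With $\delta=-\pa_\tau\log\ell$ and $\kappa=-\pa_\tau\log A$, equation \eqref{eq:M} becomes
\begin{equation}\label{eq:Neq}
N_\tau=N_yLN-\delta yN_y+\kappa N.
\end{equation}

For odd $f$, let $\mathcal Rf$ denote $Lf$ minus its cubic Taylor polynomial at the origin. Write $LN=j_1y+j_3y^3+\mathcal RN$. The coefficients of $y^3$ and $y^5$ in \eqref{eq:Neq} must vanish, which gives
\begin{equation}\label{eq:rates}
\delta=j_1-\frac{j_3}4,\qquad\kappa=-\frac{3j_3}4.
\end{equation}
So \eqref{eq:Neq} can also be written as
\begin{equation}\label{eq:Neq2}
N_\tau=N_y\,\mathcal RN+\frac{j_3}4\big(yN_y-3N+4y^3N_y\big).
\end{equation}

\subsection{Barriers}
For $\alpha=2$ we would have $j_1=1$ and $j_3=-20$. The right hand side of \eqref{eq:Neq} would be
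\[
\mathcal P[N]=N'N''-6yN'+15N.
\]
This vanishes at $y^3/6$, and its linearization there multiplies $y^s$ by $(s-5)(s-6)/2$. We therefore set
\[
q=\frac{11}2,\qquad\Phi_a(y)=\frac{y^3}6-y^5+ay^q,\qquad y_1=\frac1{100},
\]
and compute
\[
\mathcal P[\Phi_a]=-\frac a8y^q+y^7\Big(5-\frac{11}2a\sqrt y\Big)\Big(20-\frac{99}4a\sqrt y\Big).
\]
For $a=-1$ the last term is positive. For $a=8$ and $y\le y_1$, it is at most $100y^7\le y^q/10$. In both cases
\begin{equation}\label{eq:strict}
a^{-1}\mathcal P[\Phi_a]\le-y^q/10.
\end{equation}

Observe that $y_1\Phi_8'(y_1)=3\Phi_8(y_1)$ and $0<\Phi_8(y_1)<y_1^3/6$. Fix $p\in(5/2,3)$ so close to $3$ that
\begin{equation}\label{eq:p}
\beta:=p^2(p-1)\frac{\Phi_8(y_1)}{y_1^3}<6p-15,\qquad yN_0'\le pN_0\quad\text{for }y\ge y_1.
\end{equation}
The first inequality holds at $p=3$. For the second, the elementary inequality $3\sin x<x(2+\cos x)$ for $x>0$ gives $yN_0'/N_0<3$, and the upper limit of this ratio at infinity is $2$. Define
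\[
\Psi(y)=\Phi_8(y_1)\Big(\frac y{y_1}\Big)^p,\qquad
\overline N(y)=\begin{cases}\Phi_8(y),&0\le y\le y_1,\\ \Psi(y),&y\ge y_1.\end{cases}
\]
The slope of $\overline N$ jumps down at $y_1$, so $\overline N=\min\{\Phi_8,\Psi\}$ near that point.

\begin{proposition}\label{prop:trap}
If $\alpha$ is sufficiently close to $2$, then $p<1+\alpha$, the representation \eqref{eq:N} is valid for all $t<T^*$, and
\begin{equation}\label{eq:trap}
\Phi_{-1}(y)<N(y,\tau)<\overline N(y)\qquad\text{for all }y>0.
\end{equation}
Moreover, $\frac12\le j_1\le2$, $\delta\ge5$ and $\kappa\ge2\delta$.
\end{proposition}
\begin{proof}
Taylor's formula gives $0\le N_0-y^3/6+y^5\le3y^7$. Together with \eqref{eq:p}, this proves \eqref{eq:trap} at $\tau=0$.

Fix a small $r\in(0,1/2)$, independent of $\alpha$. We require that $(1+r)\beta<6p-15$, and that $\overline N=\min\{\Phi_8,\Psi\}$ on $[(1-r)y_1,(1+r)y_1]$. One more condition on $r$ appears below. We write $o(1)$ for quantities that tend to zero as $\alpha\to2$, uniformly in $y$ and $N$. Note that $c_\alpha=(2-\alpha)(1+o(1))$.

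\smallskip
\emph{The nonlocal terms.} Assume that the non-strict form of \eqref{eq:trap} holds at some time. Let $P$ be a fixed odd function in $C_c^\infty(\R)$, equal to $y^3/6-y^5$ on $[-1,1]$. Then $W=N-P$ satisfies
\[
|W(z)|\le C\min\{|z|^q,|z|^p\}.
\]
We have $(LW)'(0)=-\int\psi'W$ and $(LW)'''(0)=-\int\psi'''W$. Both are $O(c_\alpha)$, since $q-3-\alpha$ and $1+\alpha-p$ stay bounded below by a positive constant. Also $LP\to P''$ in $C^5(\R)$ as $\alpha\to2$. By \eqref{eq:rates},
\begin{equation}\label{eq:coef}
j_1=1+o(1),\quad j_3=-20+o(1),\quad\delta=6+o(1),\quad\kappa=15+o(1),
\end{equation}
and $\mathcal RP=o(1)y^5$ on $[0,1]$.

Denote the local part of $L$ by
\[
L_rf(y)=\int_0^{ry}\psi(z)\big(f(y+z)+f(y-z)-2f(y)\big)dz.
\]
Since $W$ is odd,
\begin{align*}
(\mathcal RW-L_rW)(y)={}&-W(y)\int_{|z|>ry}\psi\,dz+\int_{|z|<2y,\ |z-y|>ry}\psi(y-z)W(z)\,dz\\
&+\int_{|z|<2y}\Big(y\psi'(z)+\frac{y^3}6\psi'''(z)\Big)W(z)\,dz\\
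&+\int_{2y}^\infty\Big[\psi(z-y)-\psi(z+y)+2y\psi'(z)+\frac{y^3}3\psi'''(z)\Big]W(z)\,dz.
\end{align*}
The square bracket is $O(c_\alpha y^5z^{-6-\alpha})$. As $3+\alpha+\frac12\le q\le5+\alpha-\frac12$, each of the four terms is bounded by $C_rc_\alpha y^{q-\alpha}$. Therefore
\begin{equation}\label{eq:near}
\mathcal RN(y)=L_rW(y)+o(1)y^{q-2},\qquad0<y\le1/2.
\end{equation}
More simply, the bound $|N(z)|\le C|z|^p$ gives
\begin{equation}\label{eq:far}
LN(y)=L_rN(y)+o(1)y^{p-\alpha},\qquad y>0.
\end{equation}

\emph{Contact points.} Suppose $N$ touches a barrier at $y>0$. A smooth function cannot touch $\overline N$ from below at the corner $y_1$. This leaves two cases.

In the first case $N(y)=\Phi_a(y)$, with either $a=8$ and $y<y_1$, or $a=-1$. For $a=-1$, positivity of $N$ forces $y<1/2$. For either value of $a$, we have $W(z)/a\le z^q$ when $|z-y|\le ry$, with equality at $z=y$. Hence
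\[
a^{-1}L_rW(y)\le\frac{c_\alpha}{2-\alpha}(ry)^{2-\alpha}q(q-1)\big((1+r)y\big)^{q-2}.
\]
At the contact point $0\le N_y=\Phi_a'\le y^2/2$, and $y\Phi_a'-3\Phi_a+4y^3\Phi_a'=O(y^q)$. We compare \eqref{eq:Neq2} with the identity
\[
\mathcal P[\Phi_a]=aq(q-1)y^{q-2}\Phi_a'-5\big(y\Phi_a'-3\Phi_a+4y^3\Phi_a'\big).
\]
By \eqref{eq:strict}, \eqref{eq:coef} and \eqref{eq:near},
\[
a^{-1}N_\tau\le\Big(-\frac1{10}+Cr+o(1)\Big)y^q,
\]
with an absolute constant $C$. We choose $r$ so that $Cr\le1/20$. Then $a^{-1}N_\tau<0$ for $\alpha$ near $2$.

In the second case $y>y_1$ and $N(y)=\Psi(y)$. Now $N(z)\le\Psi(z)$ when $|z-y|\le ry$. By \eqref{eq:far}, $LN(y)\le(1+r+o(1))y^{2-\alpha}\Psi''(y)$. Equation \eqref{eq:Neq} gives
\[
\frac{N_\tau}\Psi\le(1+r+o(1))\,\beta\,y_1^{2-\alpha}\Big(\frac y{y_1}\Big)^{p-1-\alpha}-6p+15+o(1)<0.
\]
Thus $N_\tau<0$ at any contact with the upper barrier, and $N_\tau>0$ at any contact with the lower one.

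\smallskip
\emph{Conclusion.} Suppose \eqref{eq:N} or \eqref{eq:trap} first fails at $t_1<T^*$. Before that time, $\mu(0,t)=j_1\,d\tau/dt$. So $\tau$ stays bounded as $t\to t_1$. By \eqref{eq:coef}, so do $\log A$ and $\log\ell$. Hence \eqref{eq:N} persists beyond $t_1$.

Uniformly for $t$ in compact intervals where \eqref{eq:N} is valid, the inequalities \eqref{eq:trap} hold for small $y$ by Taylor's formula. They hold for large $y$ because $N$ is positive and grows linearly. So there is a first contact at time $t_1$, at some $y\in(0,\infty)$. The signs found above exclude this. The last assertions follow from \eqref{eq:coef}.
\end{proof}

\subsection{The gradient before the blowup time}
Fix $\alpha$ as in Proposition \ref{prop:trap}. Constants may now depend on $\alpha$. We abbreviate $J_r(t)=J_r(0,t)$.

We first record some facts about even smooth solutions that are non-decreasing on $[0,1/2]$, with $m\ge1$, $\rho\le C$ and $\pa_xu\le C_0$. For $0<x\le h\le1/2$,
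\begin{equation}\label{eq:basic}
\frac{M(x)}x\le\rho(x)\le C\frac{M(2x)}x\le Cx^\alpha J_x(t),\qquad J_h(x,t)\le CJ_h(t).
\end{equation}
The second inequality follows from monotonicity if $x\le1/4$, and from $M(1/2)=m/2$ otherwise. Next, \eqref{eq:L1} and $u(0,t)=0$ give $|u(x)|\le C(r+|x|)J_r(t)$ for all $x\in\R$ and $r\le1/2$. Inserting this in the continuity equation, we find
\begin{equation}\label{eq:Jr}
\frac d{dt}J_r\le C_2J_r^2,\qquad0<r\le1/2.
\end{equation}

We return to the data \eqref{eq:cos}. By Proposition \ref{prop:trap}, $\ell$ is decreasing and $A\le C\ell^2$. Also $N\le C\min\{y^3,y^p\}$ for $y>0$, and by monotonicity $N\ge cy^3$ on $[0,1]$. After an integration by parts, the upper bound gives
\begin{equation}\label{eq:Jup}
J_r(t)\le CA\ell^{-1-\alpha}\min\{1,(\ell/r)^{1+\alpha-p}\},\qquad r>0.
\end{equation}

\begin{lemma}\label{lem:outer}
If $t<T^*$ and $\ell(t)\le r\le1/2$, then
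\[
r^{1+\alpha}J_r(t)\le CM(r,t)\qquad\text{and}\qquad M(r,t)\le Cr^2.
\]
\end{lemma}
\begin{proof}
Choose $t_1\le t$ with $\ell(t_1)=r$. By \eqref{eq:Jup} and $\delta\ge5$,
\[
\int_{t_1}^tJ_r\,dt'\le C\int_{\tau(t_1)}^{\tau(t)}(\ell/r)^{1+\alpha-p}d\tau\le C.
\]
Then \eqref{eq:Jr} gives $J_r(t)\le CJ_r(t_1)\le CA(t_1)r^{-1-\alpha}$. Using \eqref{eq:Mt}, we arrive at
\[
cA(t_1)\le M(r,t_1)\le M(r,t)\le Cr^{1+\alpha}J_r(t)\le CA(t_1)\le Cr^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:before}
We have $\sup_{t<T^*}\|\pa_x\rho\|_{L^\infty}<\infty$, and $\ell(t)\to0$ as $t\to T^*$.
\end{proposition}
\begin{proof}
For each $x\in(0,1/2]$, we find a scale $h$ which satisfies \eqref{eq:adm} with a fixed $B$, as well as
\begin{equation}\label{eq:hgood}
\rho(x)/h\le C,\qquad\rho(x)h^{-\alpha}\le CA\ell^{-1-\alpha}.
\end{equation}
If $x\ge\ell$, take $h=x$, and use \eqref{eq:basic}, \eqref{eq:Jup} and Lemma \ref{lem:outer}.

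If $x<\ell$, take $h=\ell(x/\ell)^{2/\alpha}\le x$. By \eqref{eq:basic} and the bounds on $N$, both $\rho(x)$ and $\max_{|y|\le2x}\rho(y)$ are comparable to $Ax^2\ell^{-3}$. So $\rho(x)h^{-\alpha}$ is comparable to $A\ell^{-1-\alpha}$, and
\[
\rho(x)/h\le CA\ell^{-2}(x/\ell)^{2-2/\alpha}\le C.
\]
Splitting the integral at $|y|=2x$ and using \eqref{eq:Jup},
\[
J_h(x,t)\le C\rho(x)h^{-\alpha}+CJ_x(t)\le C\rho(x)h^{-\alpha}.
\]

The maximum of $|\pa_x\rho|$ is attained in $(0,1/2)$, where $\pa_x\rho\ge0$. By Lemma \ref{lem:local}(ii) and \eqref{eq:hgood}, it decreases whenever it exceeds a fixed constant. This proves the gradient bound.

Suppose $\ell$ stayed bounded below. Then $A\ell^{-1-\alpha}$ would be bounded, and so would $\mu(0,t)=j_1A\ell^{-1-\alpha}$. Lemma \ref{lem:local}(i) and \eqref{eq:hgood} would bound $\max\mu$. As $\mu\ge-C_0$, this contradicts Theorem \ref{thm:main}.
\end{proof}

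\subsection{The gradient after the blowup time}
Take $t_1<T^*$ with $\ell_1=\ell(t_1)<1/2$, and put $\eps=A(t_1)/\ell_1\le C\ell_1$. Let $\tilde\rho(x,s)$ be the solution with the positive initial data
\[
\tilde\rho_0=\rho(\cdot,t_1)+\eps.
\]
It is smooth for all $s\ge0$, and satisfies \eqref{eq:Mt}, \eqref{eq:basic} and \eqref{eq:Jr}. We bound its gradient, with constants independent of $t_1$ and $s$.

Let $G(r)$ be the value of $\tilde J_r$ at $s=0$. Lemma \ref{lem:outer} and \eqref{eq:Jup} give
\begin{equation}\label{eq:G}
\begin{gathered}
r^{1+\alpha}G(r)\le C\tilde M(r,0)\quad\text{for }0<r\le\tfrac12,\\
r^\alpha G(r)\le Cr\quad\text{for }\ell_1\le r\le\tfrac12,\qquad\quad\ell_1^\alpha G(\ell_1)\le C\eps.
\end{gathered}
\end{equation}
Differentiating under the integral, $-rG'(r)\ge cr^{-1-\alpha}\tilde M(r,0)\ge c_2G(r)$. Hence
\begin{equation}\label{eq:Ggrow}
G(\theta r)\ge\theta^{-c_2}G(r),\qquad0<\theta<1,\quad0<r\le1/2.
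\end{equation}

Fix $s>0$. Let $R$ be the smallest $r\in[\ell_1,1/2]$ with $2C_2sG(r)\le1$, and let $R=1/2$ if there is none. Then
\begin{equation}\label{eq:Jtilde}
\tilde J_h(s)\le CG(h),\qquad R\le h\le1/2.
\end{equation}
This follows from \eqref{eq:Jr} if $R<1/2$. For $h=1/2$, both sides are comparable to the mass.

Next, we claim that
\begin{equation}\label{eq:min}
\min\tilde\rho(\cdot,s)\ge cR^\alpha G(R).
\end{equation}
If $R=\ell_1$, use $\tilde\rho\ge\eps$ and \eqref{eq:G}. Otherwise $2C_2sG(R)\ge1$. For $\theta\le1/8$, apply Proposition \ref{prop:fill} with
\[
V=2\theta R,\qquad k=\tilde\rho_0(\theta R)\ge c(\theta R)^\alpha G(\theta R).
\]
Monotonicity gives $F_k(0)\le kV$, and the lower bound on $k$ comes from \eqref{eq:basic} and \eqref{eq:G}. By \eqref{eq:Ggrow}, the waiting time in the proposition is at most $C\theta^{c_2}/G(R)$. For a small fixed $\theta$, this is at most $s$. Thus $\tilde\rho(\cdot,s)\ge k/2$, which proves \eqref{eq:min}.

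Given $x\in(0,1/2]$, take $h=\max\{x,R\}$. If $x\ge R$, then $\tilde\rho(x,s)\ge\tilde M(x,0)/x$ by \eqref{eq:Mt} and \eqref{eq:basic}. If $x<R$, we use \eqref{eq:min}. Together with \eqref{eq:G} and \eqref{eq:Jtilde}, we obtain in both cases
\[
cH\le\tilde\rho(x,s)\le CH\le Ch,\qquad\tilde J_h(x,s)\le CHh^{-\alpha},\qquad\text{where }H=h^\alpha G(h).
\]
So \eqref{eq:adm} holds and $\tilde\rho/h\le C$. Lemma \ref{lem:local}(ii) and Proposition \ref{prop:before} now give
\[
\sup_{s\ge0}\|\pa_x\tilde\rho(\cdot,s)\|_{L^\infty}\le C.
\]

Finally, let $t_1\to T^*$, so that $\eps\to0$. The gradient bounds imply uniform bounds on the velocities, and hence on $\pa_tM$ and $\pa_s\tilde M$. By interpolation, $\rho$ and the functions $\tilde\rho$ are equicontinuous in time. Thus $\rho(\cdot,t_1)$ converges uniformly to a limit $\rho(\cdot,T^*)$. Along a subsequence, $\tilde\rho$ and its velocity converge locally uniformly to a solution with this initial value and the same gradient bound. Joining the two solutions at $T^*$ completes the proof of Theorem \ref{thm:lip}. \qed

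\section{Further discussions}\label{sec:discuss}
Theorem \ref{thm:main} settles finite time blowup for smooth periodic data with vacuum. Three related questions are not answered here.

First, our lower bound on the density uses the finite volume of the torus. In $\R^n$ with finite mass, the low density region has infinite measure, and the argument does not apply.

Second, the statement that every zero leads to an unbounded gradient is true for $\alpha\le1$ and false for $\alpha$ close to $2$. We do not know where the transition occurs, and we have made no attempt to optimize $\alpha_0$.

Third, Theorem \ref{thm:hole} shows that the $C^\gamma$ bound fails by the time $C_*/m$. It does not assert that this happens exactly at $T^*$. Its proof also uses $\alpha>1$, and we have not obtained the exponent $\alpha/2$ for smaller $\alpha$.

\begin{thebibliography}{99}

\bibitem{AC} V. Arnaiz and \'A. Castro. Singularity formation for the fractional Euler-alignment system in 1D. \emph{Trans. Amer. Math. Soc.}, 374:487--514, 2021. arXiv:1911.08974.

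\bibitem{Aro} D. G. Aronson. Regularity properties of flows through porous media: a counterexample. \emph{SIAM J. Appl. Math.}, 19:299--307, 1970.

\bibitem{AB} D. G. Aronson and Ph. B\'enilan. R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. \emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A103--A105, 1979.

\bibitem{BKM} P. Biler, G. Karch, and R. Monneau. Nonlinear diffusion of dislocation density and self-similar solutions. \emph{Comm. Math. Phys.}, 294:145--168, 2010.

\bibitem{CSV} L. A. Caffarelli, F. Soria, and J. L. V\'azquez. Regularity of solutions of the fractional porous medium flow. \emph{J. Eur. Math. Soc.}, 15:1701--1746, 2013.

\bibitem{CV} L. A. Caffarelli and J. L. V\'azquez. Nonlinear porous medium flow with fractional potential pressure. \emph{Arch. Ration. Mech. Anal.}, 202:537--565, 2011.

\bibitem{CV2} L. A. Caffarelli and J. L. V\'azquez. Regularity of solutions of the fractional porous medium flow with exponent $1/2$. \emph{St. Petersburg Math. J.}, 27:437--460, 2016.

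\bibitem{CC} \'A. Castro and D. C\'ordoba. Global existence, singularities and ill-posedness for a nonlocal flux. \emph{Adv. Math.}, 219:1916--1936, 2008.

\bibitem{CCCF} D. Chae, A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos. Finite time singularities in a 1D model of the quasi-geostrophic equation. \emph{Adv. Math.}, 194:203--223, 2005.

\bibitem{CJ} Y.-P. Choi and I.-J. Jeong. Classical solutions for fractional porous medium flow. \emph{Nonlinear Anal.}, 210:112393, 2021. arXiv:2102.01816.

\bibitem{CoV} P. Constantin and V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.}, 22:1289--1321, 2012.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos. Formation of singularities for a transport equation with nonlocal velocity. \emph{Ann. of Math.}, 162:1377--1389, 2005.

\bibitem{DKRT} T. Do, A. Kiselev, L. Ryzhik, and C. Tan. Global regularity for the fractional Euler alignment system. \emph{Arch. Ration. Mech. Anal.}, 228:1--37, 2018.

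\bibitem{LS} D. Lear and R. Shvydkoy. Unidirectional flocks in hydrodynamic Euler alignment system II: singular models. \emph{Commun. Math. Sci.}, 19:807--828, 2021. arXiv:2002.05802.

\bibitem{ST} R. Shvydkoy and E. Tadmor. Eulerian dynamics with a commutator forcing. \emph{Trans. Math. Appl.}, 1(1), 2017.

\bibitem{Tan} C. Tan. Singularity formation for a fluid mechanics model with nonlocal velocity. \emph{Commun. Math. Sci.}, 17:1779--1794, 2019. arXiv:1708.09360.

\end{thebibliography}

\end{document}
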